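\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb P_{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathbf b}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\im}{\Im}

\begin{document}

\title[Maximal regions of discontinuity]{Maximal regions of discontinuity for discrete subgroups of $PSL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arbitrary discrete subgroup of $PSL(3,\C)$. It is proved that there are at most two maximal open subsets of $\P^2$ on which $\Gamma$ acts properly discontinuously, and that Kulkarni's region $\Omega(\Gamma)$ is their intersection. There is only one unless $\Gamma$ is virtually cyclic or virtually hyperbolic toral. We also determine all the groups for which $\Omega(\Gamma)$ differs from the equicontinuity region, and all the groups with $\Omega(\Gamma)\neq\varnothing$ whose limit set is not the closure of the union of the limit sets of their cyclic subgroups. Nothing is assumed about lines in the limit set, irreducibility or finite generation.
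\end{abstract}

\maketitle

\section*{Introduction}

For a non-elementary Kleinian group in $PSL(2,\C)$, the same open set is the largest region of discontinuity, the region of equicontinuity, and the complement of the closure of the fixed points of the elements of infinite order. For a discrete group $\Gamma\subset PSL(3,\C)$ acting on $\P^2$, the corresponding sets are Kulkarni's region $\Omega(\Gamma)=\P^2\setminus\Lambda(\Gamma)$, the equicontinuity region $Eq(\Gamma)$, and the complement of
\[
C(\Gamma)=\overline{\bigcup_{\gamma\in\Gamma}\Lambda(\gamma)},\qquad\text{where }\Lambda(\gamma)=\Lambda(\langle\gamma\rangle).
\]

Barrera, Cano and Navarrete \cite{BCN1} proved that $\Omega(\Gamma)=Eq(\Gamma)$ if $\Lambda(\Gamma)$ contains three lines in general position. If $C(\Gamma)$ also contains three such lines, they showed that $\Lambda(\Gamma)=C(\Gamma)$; if in addition $\Gamma$ has no fixed point, they showed that $\Omega(\Gamma)$ is the largest region of discontinuity. The three-line hypothesis is still present in \cite{BCN4} and in the recent \cite[Theorem 2]{BCNS3}. Other groups have been studied family by family: cyclic groups in \cite{Na}, groups with one line in \cite{BCN3}, groups with four lines in general position in \cite{BCN2}, purely parabolic groups in \cite{BCNS1}, and solvable groups in \cite{To}. Much of this is collected in \cite{BCNS2}. Recurrence criteria for the existence of a largest region, on general flag manifolds, are developed in \cite{CLSS1,CLSS2}.

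In this article we remove the hypotheses of \cite{BCN1} and find all the exceptions. By a \emph{region} of $\Gamma$ we mean an invariant open set, possibly empty or disconnected, on which $\Gamma$ acts properly discontinuously.

To list the groups that appear, we use affine coordinates $(x,y)=[x:y:1]$. A transformation fixing $e_1=[1:0:0]$ is written
\[
(\chi,\bb,A)=\begin{pmatrix}\chi&\bb\\0&A\end{pmatrix},
\]
with $\chi\in\C^*$, $\bb\in\C^2$ a row, and $A\in GL(2,\C)$. The map $\Pi(\chi,\bb,A)=[A]\in PSL(2,\C)$ is the \emph{control morphism}. For $\sigma\in\{0,1\}$, let $H_\sigma$ be the real Heisenberg group formed by the maps
\[
(x,y)\mapsto\bigl(x+(s+i\sigma t)y+u+i\sigma t^2/2,\;y+t\bigr),\qquad s,t,u\in\R .
\]
The types of groups are the following.
\begin{itemize}
\item[(C)] A cyclic group generated by a strongly loxodromic or a loxoparabolic element.
\item[(T)] A hyperbolic toral group $N\rtimes\langle g\rangle$, where $N$ is a lattice of translations of $\R^2$ and $g=(\alpha x,\beta y)$, with $\alpha>1$ and $\alpha\beta=1$.
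\item[(F)] A group $\{(\mu(w)x,\,y+w):w\in W\}$, where $W$ is a lattice of $\C$ and $\mu:W\to\C^*$ is a morphism with $|\mu|\not\equiv1$.
\item[(I$_0$)] A group $N\rtimes\langle g\rangle$, where $N$ is a lattice of translations of $\C\times\R$ and $g=(\alpha x,\beta y)$, with $\beta>1$ and $|\alpha|^2\beta=1$.
\item[(I$_+$)] A group $N\rtimes\langle g\rangle$, where $N$ is a lattice of $H_0$ and $g=(x+\tau,\beta y)$, with $\beta>1$ and $\tau\in\C$.
\item[(H)] A lattice of $H_0$ or of $H_1$.
\item[(Z)] A group of elements $(1,\bb,A)$ with $A\in GL(2,\Z)$, whose elements with $A=I$ are exactly those of $\{(1,\bb,I):\bb\in\Z^2\}$.
\item[(K)] A group fixing $e_1$ such that $\Pi$ has finite kernel and $G=\Pi(\Gamma)$ is discrete and non-elementary, with limit set $\Lambda(G)\ne\P^1$. For this type we normalize $\det A=1$.
\end{itemize}
A group is \emph{virtually} of some type if it has a subgroup of finite index conjugate to a group of that type.

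\begin{theorem}\label{main1}
Every discrete group $\Gamma\subset PSL(3,\C)$ has at most two maximal regions, and $\Omega(\Gamma)$ is their intersection. More precisely:
\begin{enumerate}
\item[a)] If $\Gamma$ is not virtually of type {\rm(C)} or {\rm(T)}, then $\Omega(\Gamma)$ contains every region of $\Gamma$.
\item[b)] Otherwise, a normal subgroup of finite index of that type has exactly two maximal regions $U_1,U_2$, and $\Omega(\Gamma)=U_1\cap U_2$. If $\Gamma$ preserves each of them, they are the maximal regions of $\Gamma$. If $\Gamma$ interchanges them, $\Omega(\Gamma)$ contains every region of $\Gamma$.
\end{enumerate}
\end{theorem}

The second theorem replaces the sufficient condition of \cite{BCN1} by a necessary and sufficient one. The \emph{zero} of a row $\bb=(b_1,b_2)\ne0$ is the point $[y:z]\in\P^1$ with $b_1y+b_2z=0$, and $\im\bb$ is its imaginary part.

\begin{theorem}\label{main2}
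Let $\Gamma\subset PSL(3,\C)$ be discrete. Then $\Omega(\Gamma)\neq Eq(\Gamma)$ if and only if, up to conjugation, one of the following holds.
\begin{enumerate}
\item[a)] $\Gamma$ is virtually of type {\rm(F)}. Then $\Omega(\Gamma)=\C^2$ and $Eq(\Gamma)=\C^*\times\C$.
\item[b)] $\Gamma$ is virtually of type {\rm(I$_0$)}, or of type {\rm(I$_+$)} with $\tau\notin\R$, or a lattice of $H_1$, or of type {\rm(Z)} with $\|\im\bb\|/\|A\|$ unbounded. Then $\Omega(\Gamma)=\C\times(\C\setminus\R)$ and $Eq(\Gamma)=\varnothing$.
\item[c)] $\Gamma$ is of type {\rm(K)} and satisfies at least one of the conditions:
\begin{enumerate}
\item[(K1)] $e_1$ is an attracting fixed point of some element of $\Gamma$;
\item[(K2)] there are $\gamma_m\in\Gamma$ with $\|\bb(\gamma_m)\|/\|A(\gamma_m)\|\to\infty$ such that the zeros of $\bb(\gamma_m)$ converge to a point outside $\Lambda(G)$.
\end{enumerate}
Then $\Lambda(\Gamma)$ is the cone over $\Lambda(G)$ with vertex $e_1$. If $G$ is geometrically finite, {\rm(K2)} implies {\rm(K1)}.
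\end{enumerate}
\end{theorem}

Example \ref{ex} shows that (K2) cannot be omitted. We do not know whether it can hold without (K1) when $G$ is finitely generated and geometrically infinite. The third theorem concerns the cyclic subgroups.

\begin{theorem}\label{main3}
Let $\Gamma\subset PSL(3,\C)$ be discrete, with $\Omega(\Gamma)\ne\varnothing$. Then $\Lambda(\Gamma)=C(\Gamma)$, with exactly the following exceptions, up to conjugation.
\begin{enumerate}
\item[a)] $\Gamma$ is virtually of type {\rm(F)} or {\rm(I$_0$)}, or it is of type {\rm(K)} and satisfies {\rm(K1)}. Then $\Lambda(\Gamma)\subsetneq C(\Gamma)$.
\item[b)] $\Gamma$ is virtually a lattice of $H_0$ or $H_1$ in which $t=0$ implies $s=0$. Then $C(\Gamma)\subsetneq\Lambda(\Gamma)$.
\end{enumerate}
\end{theorem}

The families themselves are not new. Types (I$_0$) and (I$_+$) are fundamental groups of Inoue surfaces \cite{In,CS}, and types (C), (T), (F), (H) occur in \cite{Na,BCN2,BCN3,BCNS1}. Theorem \ref{main1} is proved for purely parabolic groups in \cite{BCNS1}, and \cite{To} describes maximal regions for solvable groups. For type (K), the proper action outside the cone is \cite[Theorem 5.8.2]{CNS}, and the cone formula for $\Lambda(\Gamma)$ is stated in \cite{BCNS2} for groups assumed to have only two lines in general position. Our contribution is the three statements for arbitrary discrete groups, with complete lists of exceptions and exact conditions within each family. The proofs do not use the earlier classifications, apart from that of cyclic groups.

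Theorem \ref{main1} is particular to the plane. Let a non-elementary convex cocompact Kleinian group, whose limit set is not the whole sphere, act on $\P^n$ through the irreducible representation. Its Kulkarni region is its equicontinuity region \cite{US}, while for $n\ge3$ it has a largest region which is strictly bigger \cite{CLSS2}.

In section \ref{s:pseudo} we give some general criteria. In section \ref{s:types} we compute the limit sets of the eight types. In section \ref{s:complete} we show that the list is complete, and we prove the theorems.

\section{Preliminaries and Notation}

Throughout, $\Gamma$ is a discrete subgroup of $PSL(3,\C)$.

\subsection{Projective Geometry}
We denote by $\ell_\infty$ the line at infinity of $\C^2$. The lines through $e_1$ are parametrized by the points $[y:z]\in\P^1$, and the stabilizer of $e_1$ acts on them through $\Pi$. For $\Sigma\subset\P^1$, let $\cone(\Sigma)$ be the union of the corresponding lines. We put
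\[
V=\C\times(\C\setminus\R)=\P^2\setminus\cone(\R\cup\{\infty\}).
\]
The product in the stabilizer of $e_1$ is
\begin{equation}\label{prod}
(\chi,\bb,A)(\chi',\bb',A')=(\chi\chi',\,\chi\bb'+\bb A',\,AA').
\end{equation}
The \emph{transvection} $(1,\bb,I)$ fixes every point of the line over the zero of $\bb$. A fixed point is \emph{attracting} if its eigenvalue has strictly larger modulus than the other two.

A \emph{pseudo-projective map} is a non-zero $3\times3$ matrix $S$, up to scalars. Its projectivized kernel and image are written $Ker(S)$ and $Im(S)$. These maps form a compact space, and if $\gamma_m\to S$ in it, then $\gamma_m\to S$ locally uniformly outside $Ker(S)$. A \emph{limit} of $\Gamma$ is a limit of a sequence of distinct elements of $\Gamma$. It is singular, by discreteness.

\begin{theorem}[\cite{BCN1}]\label{bcn}
The set $Eq(\Gamma)$ is a region, and its complement is the union of the kernels of the limits of $\Gamma$. Every invariant open set which omits three lines in general position is contained in $Eq(\Gamma)$.
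\end{theorem}

\subsection{Kulkarni's Limit Set}
Following Frances \cite{Fr}, we write $p\sim q$ if there are $p_m\to p$ and distinct $\gamma_m\in\Gamma$ with $\gamma_mp_m\to q$. This relation is symmetric. An invariant open set is a region if and only if it contains no $p,q$ with $p\sim q$.

Let $L(\Gamma)$ be the closure of the set of all points $\lim\gamma_mp$, where $p\in\P^2$ and the $\gamma_m$ are distinct. This is the set $L_0(\Gamma)\cup L_1(\Gamma)$ of Kulkarni \cite{Ku}. His set $L_2(\Gamma)$ is the closure of the set of points related to some point outside $L(\Gamma)$, and $\Lambda(\Gamma)=L(\Gamma)\cup L_2(\Gamma)$.

An infinite discrete group contains an element $\gamma$ of infinite order \cite{CS}. The set $\Lambda(\gamma)$ is computed in \cite{Na}:
\begin{itemize}
\item If $\gamma$ is \emph{strongly loxodromic}, that is, conjugate to $(\alpha x,\beta y)$ with $|\alpha|>1>|\beta|$, it is the union of the two axes.
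\item If $\gamma$ is \emph{loxoparabolic}, that is, conjugate to $(\mu x,y+1)$ with $|\mu|\neq1$, it is $\{x=0\}\cup\ell_\infty$.
\item In all other cases it is a line, or a line and a fixed point of $\gamma$.
\end{itemize}
In each case $\Lambda(\gamma)$ is the union of the kernels of the limits of $\langle\gamma\rangle$, as one sees from the Jordan form. Hence $\Lambda(\gamma^k)=\Lambda(\gamma)$ for $k\ne0$, and $C(\Gamma)\cap Eq(\Gamma)=\varnothing$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every region is disjoint from $L(\Gamma)$.
\item $\Omega(\Gamma)$ is a region, it contains $Eq(\Gamma)$, and it is contained in every maximal region.
\item If $F\subset L(\Gamma)$ and $\P^2\setminus F$ is a region, then $\Lambda(\Gamma)=L(\Gamma)=F$.
\item The sets $L$, $\Lambda$, $Eq$ and $C$ do not change on passing to a subgroup of finite index.
\item If a region meets an invariant line $\ell$, the restriction $\Gamma\to Aut(\ell)$ has finite kernel and discrete image.
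\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma_mp\to q$ and $q$ lies in a region $U$, then $p\in U$ by invariance, and $p\sim q$. This is impossible. Since $U$ is open, it also misses the closure of the set of such points $q$.

(2) A point of $\Omega(\Gamma)$ is related only to points of $L(\Gamma)$. By (1), the union of $\Omega(\Gamma)$ with any region is therefore a region. Next, let $p\in Eq(\Gamma)$ and $p\sim q$ along a sequence $\gamma_m\to S$. Then $p\notin Ker(S)$, so $q=\lim\gamma_mp\in L(\Gamma)$. Thus the open set $Eq(\Gamma)$ misses $L_2(\Gamma)$, and it misses $L(\Gamma)$ by (1).

(3) By (1), $F=L(\Gamma)$. Points outside $F$ are related only to points of $F$, so $L_2(\Gamma)\subset F$.

(4) It suffices to consider a normal subgroup $\Gamma_0$ of finite index, whose limit sets are then $\Gamma$-invariant. Every sequence in $\Gamma$ has a subsequence of the form $\gamma\delta_m$ with $\delta_m\in\Gamma_0$. This gives the claim for $L$, then for $L_2$, and also for the kernels of the limits. For $C$, use $\Lambda(\gamma^k)=\Lambda(\gamma)$.

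(5) Otherwise there are distinct $\gamma_m$ which converge to the identity on $\ell$, and so $\ell\subset L(\Gamma)$.
\end{proof}

\subsection{Discrete Subgroups of Lie Groups}
We use two classical results. The first is due to Malcev \cite[Chapter II]{Ra}. A discrete unipotent group $N$ is a cocompact lattice of a unique connected unipotent real Lie group $\exp\n$, and the $\Z$-span of $\log N$ is a lattice of $\n$. Consequently, if $\gamma$ normalizes $N$, then $Ad(\gamma)|_{\n}$ is represented by an integer matrix of determinant $\pm1$.

The second is due to Auslander \cite[Theorem 8.24]{Ra}. Let $R$ be a closed connected solvable normal subgroup of a Lie group. Then the image modulo $R$ of a discrete subgroup has a closure whose identity component is solvable.

\begin{lemma}\label{aus}
Suppose that $\Gamma$ is not virtually solvable and that it fixes a point, or preserves a line. Then the group $G\subset PSL(2,\C)$ induced on the pencil through the point, or on the line, is discrete and non-elementary.
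\end{lemma}

\begin{proof}
In the full stabilizer, the kernel of this action is the solvable group $\C^*\ltimes\C^2$. So $G$ is not virtually solvable, and the identity component of $\overline G$ is solvable. If this component were non-trivial, it would have one or two fixed points in $\P^1$. These would be permuted by $G$, making $G$ virtually solvable.
\end{proof}

\section{Pseudo-Projective Maps and Regions}\label{s:pseudo}

The first lemma is a form of the $\lambda$-lemma of \cite{Na}; see also \cite{BCN1,BCNS1}.

\begin{lemma}\label{lambda}
Let $\gamma_m\in\Gamma$ be distinct, with $\gamma_m\to S$ and $\gamma_m^{-1}\to T$. Then $Im(S)\subset L(\Gamma)\cap Ker(T)$. If $Ker(S)$ is a point, it belongs to $L(\Gamma)$. Every region omits a line which is either $Ker(S)$ or $Ker(T)$.
\end{lemma}

\begin{proof}
Clearly $Im(S)$ and $Im(T)$ lie in $L(\Gamma)$. The products $ST$ and $TS$ are singular and are limits of scalar matrices, so they vanish. Hence, if $Ker(S)$ is a point, then $Ker(S)=Im(T)$, and $Ker(T)=Im(S)$ is a line in $L(\Gamma)$. The same holds with $S$ and $T$ interchanged.

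Suppose that both kernels are lines and that a region $U$ contains a point $p\in Ker(S)$. Then $p\neq Im(T)$. Take a line $\ell=\ker f$ through $p$, different from $Ker(S)$. It avoids $Im(T)$, so $fT\neq0$, and therefore $\gamma_m\ell=\ker(f\gamma_m^{-1})\to Ker(T)$.

Given $q\in Ker(T)\setminus Im(S)$, choose $p_m\in\ell$ with $\gamma_mp_m\to q$. A cluster point of $(p_m)$ outside $Ker(S)$ would force $q=Im(S)$. Hence $p_m\to p$, so $p\sim q$ and $q\notin U$. Since $U$ also misses $Im(S)$, it omits $Ker(T)$.
\end{proof}

In particular, a region lies in $Eq(\Gamma)$ if and only if it meets the kernel of no limit of rank one. Also, every region omits a line of $\Lambda(\gamma)$ for each $\gamma$ of infinite order.

\begin{definition}
We call $\Gamma$ \emph{standard} if every region is contained in $Eq(\Gamma)$ and $C(\Gamma)=\P^2\setminus Eq(\Gamma)$.
\end{definition}

For a standard group, $\Omega(\Gamma)=Eq(\Gamma)$ is the largest region and $\Lambda(\Gamma)=C(\Gamma)$. Finite groups are standard. By Lemma \ref{basic}(4), so is any group with a standard subgroup of finite index.

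\begin{lemma}\label{std}
An infinite group $\Gamma$ is standard in each of the following cases.
\begin{enumerate}
\item $C(\Gamma)$ and the complement of each region contain three lines in general position.
\item The kernels of all the limits of $\Gamma$ lie in one line.
\item $\Gamma$ is cyclic and not of type {\rm(C)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{bcn} to each region and to $\P^2\setminus C(\Gamma)$. In (2) and (3), the complement of $Eq(\Gamma)$ is $\Lambda(\gamma)$ for any $\gamma$ of infinite order. This set is a line, together with at most one point of $L(\Gamma)$. By Lemma \ref{lambda}, every region omits it.
\end{proof}

The next two lemmas show that certain lines lie already in $L(\Gamma)$.

\begin{lemma}\label{rec}
Let $N\subset\Gamma$ be a lattice of a connected unipotent group $H$, and let $\exp(\R X)\subset H$, with $X\neq0$. Then every fixed point of $\exp(\R X)$ lies in $L(\Gamma)$. In particular, if $H$ contains a real vector space of transvections $(1,\bb,I)$ of dimension at least $3$, then $L(\Gamma)=\P^2$.
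\end{lemma}

\begin{proof}
We apply Poincar\'e's recurrence theorem on $H/N$. For almost every $h\in H$ there are $t_m\to\infty$, $\varepsilon_m\to1$ in $H$, and $n_m\in N$, such that $\exp(t_mX)h=\varepsilon_mhn_m$. The sequence $(n_m)$ is unbounded. If $p$ is fixed by $\exp(\R X)$, then
\[
n_m(h^{-1}p)=h^{-1}\varepsilon_m^{-1}p\longrightarrow h^{-1}p .
\]
So $h^{-1}p\in L(\Gamma)$. Letting $h\to1$ gives $p\in L(\Gamma)$.

A real subspace of $\C^2$ of dimension at least $3$ meets every complex line through $0$ non-trivially. Hence the zeros of its elements fill $\P^1$.
\end{proof}

\begin{lemma}\label{cone}
If $\Gamma$ fixes $e_1$ and $G=\Pi(\Gamma)$ is discrete and non-elementary, then $\cone(\Lambda(G))\subset L(\Gamma)\cap C(\Gamma)$.
\end{lemma}

\begin{proof}
The group $[G,G]$ is non-elementary, so there is $g\in[\Gamma,\Gamma]$ with $\Pi(g)$ loxodromic. It has a lift with $\chi=\det A=1$. This lift has eigenvectors $u_+,e_1,u_-$ with eigenvalues $\lambda,1,\lambda^{-1}$, where $|\lambda|>1$.

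Choose a conjugate $h$ of $g$ in $\Gamma$ such that $\Pi(g)$ and $\Pi(h)$ have no common fixed point. Then the elements $g^mh^m$ are distinct. An eigenvector of $h$ for $\lambda^{-1}$ has the form $f=c_+u_++c_0e_1+c_-u_-$, with $c_+\neq0$. For every $t\in\C$,
\[
g^mh^m(te_1+f)=te_1+c_+u_++\lambda^{-m}c_0e_1+\lambda^{-2m}c_-u_-\longrightarrow te_1+c_+u_+ .
\]
So the line through $e_1$ and $[u_+]$ lies in $L(\Gamma)$. It is also one of the lines of $\Lambda(g)$. The sets $L(\Gamma)$ and $C(\Gamma)$ are closed and invariant, and $G$ acts minimally on $\Lambda(G)$. The lemma follows.
\end{proof}

\begin{lemma}\label{Csub}
Suppose that $\Gamma$ fixes $e_1$ and that $\Lambda(\Gamma)=\cone(\Sigma)$ with $\Sigma$ infinite. If $e_1$ is not attracting for any element of $\Gamma$, then $C(\Gamma)\subset\Lambda(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$. The set $\Omega(\Gamma)$ is a region of $\langle\gamma\rangle$, so it misses $\Lambda(\gamma)$ if $\langle\gamma\rangle$ is standard. Otherwise $\gamma$ is strongly loxodromic or loxoparabolic. Its only fixed point which is attracting neither for $\gamma$ nor for $\gamma^{-1}$ is the intersection of the two lines of $\Lambda(\gamma)$. So this point is $e_1$, and the two lines lie over the fixed points of the loxodromic map $\Pi(\gamma)$. These fixed points belong to the closed, invariant, infinite set $\Sigma$.
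\end{proof}

\section{The Exceptional Groups}\label{s:types}

We shall use the following remark several times. If a subgroup of $\R$ or $\C$ spans it over $\R$ and is invariant under multiplication by $\lambda^{\pm1}$, with $|\lambda|\neq1$, then it is dense. This applies to the two coordinate projections of $N$ in types (T) and (I$_0$), and to the set of values of $t$ on $N$ in type (I$_+$).

\begin{proposition}\label{pCT}
A group of type {\rm(C)} or {\rm(T)} has exactly two maximal regions $U_1,U_2$, and every region lies in one of them. Moreover $\Omega(\Gamma)=Eq(\Gamma)=U_1\cap U_2$ and $\Lambda(\Gamma)=C(\Gamma)$.
\end{proposition}

\begin{proof}
Let $\Gamma=\langle\gamma\rangle$ be of type (C). Its only limits are $S=\lim\gamma^m$ and $T=\lim\gamma^{-m}$. They have rank one and different kernels. Put
\[
U_1=\P^2\setminus(Ker(S)\cup Im(S)),\qquad U_2=\P^2\setminus(Ker(T)\cup Im(T)).
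\]
On $U_1$ the positive powers of $\gamma$ converge locally uniformly to a point outside $U_1$. As $\sim$ is symmetric, $U_1$ is a region, and similarly for $U_2$. By Lemma \ref{lambda}, every region lies in one of them, and $U_1\cap U_2=Eq(\Gamma)=\P^2\setminus C(\Gamma)$.

For type (T), put $U_1=\{x\notin\R\}$ and $U_2=\{y\notin\R\}$, as subsets of $\C^2$. The element $ng^k$ multiplies $\im x$ by $\alpha^k$. So if it takes a point of a given compact subset of $U_1$ into that subset, then $k$ is bounded, and hence so is $n$. Thus $U_1$ is a region, and so is $U_2$.

Every region omits $\ell_\infty$, which is fixed pointwise by $N$, and it omits one of the two axes, which form $\Lambda(g)$. It then omits the closure of the union of the $N$-translates of that axis, so it lies in $U_1$ or in $U_2$. For the same reason $C(\Gamma)$ contains $\P^2\setminus(U_1\cap U_2)$. By Theorem \ref{bcn}, $U_1\cap U_2\subset Eq(\Gamma)$. Hence $U_1\cap U_2=Eq(\Gamma)=\P^2\setminus C(\Gamma)$.

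In both cases neither $U_i$ contains the other, and Lemma \ref{basic}(2) gives $Eq(\Gamma)\subset\Omega(\Gamma)\subset U_1\cap U_2$.
\end{proof}

A limit of a group of maps $(\mu x,y+w)$ has a matrix of the form
\[
\begin{pmatrix}p&0&0\\0&q&r\\0&0&q\end{pmatrix},
\]
so its kernel lies in $\{x=0\}\cup\ell_\infty$. If the group contains a loxoparabolic element, it follows that
\begin{equation}\label{twolines}
C(\Gamma)=\P^2\setminus Eq(\Gamma)=\{x=0\}\cup\ell_\infty .
\end{equation}

\begin{proposition}\label{pFI}
For type {\rm(F)}, $\Lambda(\Gamma)=L(\Gamma)=\ell_\infty$ and \eqref{twolines} holds. For type {\rm(I$_0$)}, $\Lambda(\Gamma)=L(\Gamma)=\P^2\setminus V$, $C(\Gamma)=\P^2$ and $Eq(\Gamma)=\varnothing$.
\end{proposition}

\begin{proof}
A group of type (F) contains a loxoparabolic element, and $\C^2$ is a region because $W$ is discrete. The function $\log|\mu|$ extends to a non-zero real linear form on $\C$. On each large circle $|w|=R$ this form takes the value $\log R$. Taking nearby lattice points, and then a subsequence, we obtain $w_m\to\infty$ in $W$ with $\mu(w_m)/w_m\to\kappa\in\C^*$. The images $[\mu(w_m)x:w_m:1]$ of the point $(x,0)$ converge to $[\kappa x:1:0]$. Thus $\ell_\infty\subset L(\Gamma)$, and Lemma \ref{basic}(3) applies.

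For type (I$_0$), the element $ng^k$ multiplies $\im y$ by $\beta^k$, so $V$ is a region, as in the previous proof. For each integer $d\ge1$, the map $g$ permutes the finite set $\frac1dN/N$. Hence each point of $\frac1dN$ is fixed by some $ng^k$ with $k\neq0$. These points are dense in $\C\times\R$, whose closure is $\P^2\setminus V$. So Lemma \ref{basic}(3) applies again. Finally, the $N$-translates of the line $\{x=0\}\subset\Lambda(g)$ have dense union. Therefore $C(\Gamma)=\P^2$ and $Eq(\Gamma)=\varnothing$.
\end{proof}

\begin{proposition}\label{pcircle}
Let $\Gamma$ be of type {\rm(H)}, {\rm(I$_+$)} or {\rm(Z)}. Write its elements as $(1,\bb,A)$, so that $A$ is real and $\|A\|\geq1$.
\begin{enumerate}
\item $\Lambda(\Gamma)=L(\Gamma)=\P^2\setminus V$.
\item If $\|\im\bb\|/\|A\|$ is bounded on $\Gamma$, then $Eq(\Gamma)=V$. Otherwise $Eq(\Gamma)=\varnothing$. For type {\rm(H)} the ratio is bounded exactly when $\sigma=0$, and for type {\rm(I$_+$)} exactly when $\tau\in\R$.
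\item $C(\Gamma)=\Lambda(\Gamma)$, unless $\Gamma$ is of type {\rm(H)} and $t=0$ implies $s=0$ in $\Gamma$. In that case $C(\Gamma)=\ell_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case $\Gamma$ contains a cocompact lattice $N$ of a unipotent group $H$ which contains $R=\{(1,r,I):r\in\R^2\}$. For type (Z) we take $H=R$, and otherwise $H=H_\sigma$.

(1) By Lemma \ref{rec}, $\P^2\setminus V\subset L(\Gamma)$. For $y\notin\R$, the map $(r_1,r_2)\mapsto r_1y+r_2$ is an isomorphism $\R^2\to\C$. Hence $R$ acts properly on $V$. So does $H_\sigma$, since $t$ is the displacement of $y$.

It remains to see that the elements taking a point of a given compact subset of $V$ into that subset lie in finitely many cosets of $N$. For type (I$_+$) this holds because $ng^k$ multiplies $\im y$ by $\beta^k$. For type (Z) it holds because $GL(2,\Z)$ acts properly discontinuously on $\C\setminus\R$. Thus $V$ is a region, and Lemma \ref{basic}(3) applies.

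(2) Suppose that the ratio is bounded. Let $S=(\chi,\bb,A)$ be a limit of rank one, obtained by dividing the matrices $(1,\bb_m,A_m)$ by their norms. If $A\ne0$, then $Ker(S)$ is the line over the kernel of the real matrix $A$. If $A=0$, then $\chi=0$ and $\bb$ is real, so $Ker(S)$ is the line over the zero of a real row. In both cases $Ker(S)$ misses $V$. Hence $Eq(\Gamma)=V$.

Suppose now that $\gamma_m=(1,\bb_m,A_m)$ satisfies $\|\im\bb_m\|/\|A_m\|\to\infty$. We may assume that $\im\bb_m/\|\im\bb_m\|\to e\in\R^2$. Fix $r\in\R^2$. By \eqref{prod}, there are $\rho_m\in R$ such that the row of $\rho_m\gamma_m$ has real part $\|\im\bb_m\|\,r$. Then
\[
\rho_m\gamma_m\longrightarrow S=(0,\,r+ie,\,0).
\]
Write $\rho_m=f_mn_m$ with $n_m\in N$ and, after passing to a subsequence, $f_m\to f\in H$. Then $n_m\gamma_m\to f^{-1}S$. This is a limit of $\Gamma$ whose kernel is the line over the zero of $r+ie$. Every $y\notin\R$ is such a zero, because the equation $r_1y+r_2=-i(e^{(1)}y+e^{(2)})$, where $e=(e^{(1)},e^{(2)})$, has a real solution $r$. So $Eq(\Gamma)$ misses $V$, and it is empty.

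For type (H), $\im\bb=\sigma(t,t^2/2)$, the norm $\|A\|$ is comparable to $1+|t|$, and $t$ is unbounded. For type (I$_+$), the element $ng^k$ has $\im\bb=(0,k\im\tau)$, and $\|A(g^{-k})\|=1$ for $k>0$. This proves the last claim of (2).

(3) The eigenvalues of $A$ either include $1$ or have product $\pm1$, so $e_1$ is never attracting. By Lemma \ref{Csub}, $C(\Gamma)\subset\Lambda(\Gamma)$.

If $\Gamma\cap R$ has rank two, the fixed lines of its elements are dense in $\P^2\setminus V$, and equality follows. This covers type (Z). It also covers those lattices of $H_\sigma$ which have an element with $t=0$ and $s\ne0$, since every lattice meets the centre non-trivially. In the other lattices of $H_\sigma$, every non-trivial element has $\Lambda(\gamma)=\ell_\infty$. For type (I$_+$), the line $\{y=0\}$ lies in $\Lambda(g)$, and its $N$-translates are dense in $\P^2\setminus V$.
\end{proof}

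\begin{proposition}\label{pK}
Let $\Gamma$ be of type {\rm(K)}.
\begin{enumerate}
\item $\Lambda(\Gamma)=L(\Gamma)=\cone(\Lambda(G))\subset C(\Gamma)$, and the last inclusion is strict if and only if {\rm(K1)} holds.
\item $Eq(\Gamma)\ne\Omega(\Gamma)$ if and only if {\rm(K1)} or {\rm(K2)} holds.
\item If $G$ is geometrically finite, then {\rm(K2)} implies {\rm(K1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complement of the cone maps equivariantly to $\P^1\setminus\Lambda(G)$, and $\ker\Pi$ is finite. So this complement is a region. Lemmas \ref{cone} and \ref{basic}(3) give the equalities and the inclusion. If $e_1$ is attracting for $\gamma$, then the kernel of $\lim\gamma^m$ is a line of $\Lambda(\gamma)$ which does not contain $e_1$. Such a line meets $\Omega(\Gamma)$. The converse is Lemma \ref{Csub}.

(2) We have just seen that (K1) implies $Eq(\Gamma)\neq\Omega(\Gamma)$. Assume that (K1) fails. Then $|\chi(\gamma)|$ is at most the spectral radius of $A(\gamma)$, and so
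\begin{equation}\label{chi}
|\chi(\gamma)|\le\|A(\gamma)\|\qquad(\gamma\in\Gamma).
\end{equation}
Let $S=(\chi,\bb,A)$ be a limit of rank one. If $A\ne0$, then $A$ is a projective limit of a divergent sequence in $G$. Its kernel is therefore a point of $\Lambda(G)$, and $Ker(S)$ is the line over that point. If $A=0$, then $\chi=0$ by \eqref{chi}, and $Ker(S)$ is the line over the zero of $\bb$. The limits of this second kind are exactly those of sequences with $\|\bb(\gamma_m)\|/\|A(\gamma_m)\|\to\infty$. So some kernel meets $\Omega(\Gamma)$ if and only if (K2) holds.

(3) Assume that (K1) fails. We write $c$ for positive constants independent of $\gamma$. Fix a point $o$ in the convex hull of $\Lambda(G)$ in hyperbolic $3$-space. Choose the Hermitian norm so that
\[
\|A\|=\|A^{-1}\|=e^{d(o,Ao)/2}\qquad(A\in SL(2,\C)).
\]
Let $w(\gamma)$ be a unit vector with $|A(\gamma)w(\gamma)|=\|A(\gamma)\|^{-1}$. As $\gamma\to\infty$, the points $[w(\gamma)]$ accumulate only on $\Lambda(G)$. To exclude (K2), it therefore suffices to prove
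\begin{equation}\label{bw}
|\bb(\gamma)w(\gamma)|\le c\,\|A(\gamma)\| .
\end{equation}

By geometric finiteness \cite{Bo}, there is an invariant family of disjoint horoballs, centred at the parabolic fixed points, outside which $G$ acts cocompactly on the convex hull. We may assume that they avoid $o$ and are at distance greater than $2$ from each other.

Let $P\subset\Gamma$ be the stabilizer of one of these horoballs. For $u\in P$, the matrices $A(u)^{\pm1}$ have spectral radius $1$, so $|\chi(u)|=1$. The group $P$ acts properly and cocompactly on a Euclidean line or plane in the horosphere. Hence $\|A(u)\|$ is comparable to $1+|u|$, where $|u|$ is the word length in $P$. By \eqref{prod}, it follows that
\[
\|\bb(u)\|\le c(1+|u|)^2\le c\|A(u)\|^2 .
\]
Since $\bb(s)A(s)^{-1}=-\chi(s)\bb(s^{-1})$, we obtain
\begin{equation}\label{syl}
\|\bb(s)A(s)^{-1}\|\le c\,\|A(s)\|^2
\end{equation}
for all $s$ in any given set $E$ which is the union of a finite set and finitely many cosets $fP$ of such stabilizers.

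Now let $\gamma\in\Gamma$ with $D=d(o,\gamma o)>0$, and parametrize the geodesic from $o$ to $\gamma o$ by $[0,D]$. Let $0=t_0<\dots<t_{k-1}$ be the integer times smaller than $D$ at which it is outside the horoballs, and put $t_k=D$. Choose $\gamma_j\in\Gamma$ with $\gamma_jo$ within a fixed distance of the point of time $t_j$, and with $\gamma_0=1$, $\gamma_k=\gamma$. Put $s_j=\gamma_{j-1}^{-1}\gamma_j$.

Either $t_j-t_{j-1}\le1$, or the points of times $t_{j-1}$ and $t_j$ are within distance $1$ of the same horoball. Only finitely many horoballs come within a given distance of $o$. So the $s_j$ lie in a set $E$ as above, independent of $\gamma$. By \eqref{prod},
\[
\bb(\gamma)=\sum_{j=1}^k\chi(\gamma_{j-1})\,\bb(s_j)A(s_j)^{-1}\,A(\gamma_{j-1})^{-1}A(\gamma).
\]
Applying this row to $w(\gamma)$, and using \eqref{chi} and \eqref{syl}, we get
\[
|\bb(\gamma)w(\gamma)|\le c\sum_{j=1}^k\frac{\|A(\gamma_{j-1})\|^2\,\|A(s_j)\|^2}{\|A(\gamma)\|}
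\le c\sum_{j=1}^ke^{t_j-D/2}\le c\,e^{D/2}.
\]
This is \eqref{bw}.
\end{proof}

\begin{example}\label{ex}
Let $A_1,A_2\in SL(2,\C)$ freely generate a Schottky group, and let $|\chi|>\|A_1\|$. The group generated by $(\chi,0,A_1)$ and $(1,0,A_2)$ is of type (K) and satisfies (K1).

Next let $B_1,B_2,\dots$ freely generate a subgroup of infinite rank of $\langle A_1,A_2\rangle$. Choose unit rows $\bb_m$ whose zeros are dense in $\P^1$. The group $\Gamma$ generated by the elements $(1,\,m\|B_m\|\bb_m,\,B_m)$ is of type (K). It does not satisfy (K1), since $\chi\equiv1$. Every line through $e_1$ is the kernel of a limit of these generators. Hence $Eq(\Gamma)=\varnothing$, while $\Omega(\Gamma)$ is dense in $\P^2$.
\end{example}

\section{There are no other exceptional groups}\label{s:complete}

\begin{proposition}\label{nonsolv}
If $\Gamma$ is not virtually solvable, then $L(\Gamma)=\P^2$, or $\Gamma$ is standard, or $\Gamma$ is conjugate to a group of type {\rm(K)} or {\rm(Z)}.
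\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ has no fixed point. We claim that there is $\gamma$ of infinite order such that no line of $\Lambda(\gamma)$ is $\Gamma$-invariant. This is clear if there is no invariant line. Otherwise there is exactly one, say $\ell$, since two would meet in a fixed point. By Lemma \ref{aus}, some $\gamma\in[\Gamma,\Gamma]$ is loxodromic on $\ell$. It has eigenvalues $\lambda^{\pm1}$ on $\ell$, and its third eigenvalue is $1$. So $\ell\not\subset\Lambda(\gamma)$, and the claim holds.

The orbit of a line of $\Lambda(\gamma)$ has more than one element and no common point. Hence it contains three lines in general position. Both $C(\Gamma)$ and the complement of each region contain such an orbit, so $\Gamma$ is standard by Lemma \ref{std}(1).

Suppose now that $\Gamma$ fixes $e_1$. By Lemmas \ref{aus} and \ref{cone}, $G=\Pi(\Gamma)$ is discrete and non-elementary, and $\cone(\Lambda(G))\subset L(\Gamma)\cap C(\Gamma)$. We may assume that $\Lambda(G)\ne\P^1$. Let $\mathcal T\subset\C^2$ be the discrete group of rows $\bb$ such that $(1,\bb,I)\in\Gamma$. Conjugation by $(1,\bb',A)$ takes $\bb$ to $\bb A^{-1}$.

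If $\mathcal T\neq0$, then $\mathcal T$ spans $\C^2$ over $\C$, because $G$ has no fixed point. If its rank is at least $3$, then $L(\Gamma)=\P^2$ by Lemma \ref{rec}. If its rank is $2$, we choose coordinates so that $\mathcal T=\Z^2$, and $\Gamma$ is of type (Z).

If $\mathcal T=0$, then $\ker\Pi=\Gamma\cap\{(\chi,\bb,I)\}$ embeds in $\C^*$ through $\chi$, so it is abelian. If it is finite, $\Gamma$ is of type (K). Otherwise it contains an element of infinite order with $\chi\ne1$. This element fixes pointwise a line which does not contain $e_1$. That line lies in $L(\Gamma)\cap C(\Gamma)$, and it is in general position with any two lines of the cone. So $\Gamma$ is standard.
\end{proof}

\begin{lemma}\label{abel}
Let $\Gamma$ consist of diagonal matrices, or of maps $(\mu x,y+w)$. Then $\Gamma$ is standard, or it is virtually of type {\rm(C)} or {\rm(F)}.
\end{lemma}

\begin{proof}
By Lemma \ref{std}(3), we may assume that $\Gamma$ is not virtually cyclic. Recall that discrete subgroups of $\C^*$ are virtually cyclic.

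If $\Gamma$ is diagonal, no region meets a side of the coordinate triangle, by Lemma \ref{basic}(5). The vectors $(\log|\alpha|,\log|\beta|)$, for $(\alpha x,\beta y)\in\Gamma$, form a lattice of $\R^2$. So every ordering of the moduli of the three eigenvalues occurs, and $C(\Gamma)$ contains the three sides. Thus $\Gamma$ is standard.

In the second case, $w\not\equiv0$, and no region meets $\ell_\infty$, again by Lemma \ref{basic}(5). If $|\mu|\equiv1$, every limit has kernel $\ell_\infty$, and $\Gamma$ is standard. Otherwise some element has both $|\mu|\ne1$ and $w\neq0$, since a group is not the union of two proper subgroups. Then \eqref{twolines} holds, so $\Gamma$ is standard unless a region meets $\{x=0\}$. In that event, $w:\Gamma\to\C$ has finite kernel and discrete image, necessarily of rank two. A torsion-free subgroup of finite index is then of type (F).
\end{proof}

\begin{proposition}\label{solv}
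If $\Gamma$ is virtually solvable, then $L(\Gamma)=\P^2$, or $\Gamma$ is standard, or $\Gamma$ is virtually of one of the types {\rm(C)}, {\rm(T)}, {\rm(F)}, {\rm(I$_0$)}, {\rm(I$_+$)}, {\rm(H)}, {\rm(Z)}.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is infinite, and we may conjugate and pass to subgroups of finite index. By the Lie--Kolchin theorem, we may then suppose that the elements of $\Gamma$ have the form
\[
\gamma(x,y)=(\alpha x+ay+b,\;\beta y+c),\qquad
\gamma=\begin{pmatrix}\alpha&a&b\\0&\beta&c\\0&0&1\end{pmatrix}.
\]
Let $N=\{\alpha=\beta=1\}$, a normal subgroup containing $[\Gamma,\Gamma]$. It is a lattice of a connected group $\exp\n$. We also denote by $a,b,c$ the entries of the elements of $\n$.

The map $Ad(\gamma)$ multiplies $a$ by $\alpha/\beta$ and $c$ by $\beta$. It multiplies the elements with $a=c=0$ by $\alpha$. The only entry of a bracket that can be non-zero is
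\begin{equation}\label{br}
b([X,Y])=a(X)c(Y)-a(Y)c(X).
\end{equation}
Put $\n_0=\{X\in\n:c(X)=0\}$. We regard it as a real subspace of $\C^2$ through $(a,b)$. Its exponential consists of transvections. There are three cases.

\medskip
(1) \emph{$\dim_\R\n_0\ge3$.} Then $L(\Gamma)=\P^2$ by Lemma \ref{rec}.

\medskip
(2) \emph{$\dim_\R\n_0=2$, and $\n_0$ spans $\C^2$ over $\C$.} If $\n=\n_0$, we choose coordinates so that $N=\{(1,\bb,I):\bb\in\Z^2\}$. Then $\Gamma$ is of type (Z).

Assume that $c(\n)\neq0$, and take $X\in\n_0$ with $a(X)\ne0$. By \eqref{br}, $a(X)c(\n)$ is contained in $\n_0\cap\{a=0\}$, which has dimension at most one. So both of these are real lines. Conjugating by a diagonal matrix, we arrange that $a(X)=1$ and $c(\n)=\R$. Conjugating by a translation in $y$, we arrange that $b(X)=0$. Now
\[
\n_0=\{a,b\in\R,\ c=0\},\qquad \n=\n_0\oplus\R Y,
\]
where $c(Y)=1$ and $a(Y)=i\sigma$ with $\sigma\in\R$. Conjugation by $(x+\kappa y,y)$ fixes $\n_0$ and adds $\kappa$ to $b(Y)$. Conjugation by $(rx,y)$, with $r\in\R^*$, multiplies $\sigma$ by $r$. Hence we may assume that $\exp\n=H_\sigma$, with $\sigma\in\{0,1\}$.

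Each $\gamma\in\Gamma$ preserves the non-trivial discrete group $[N,N]\subset\R$, so $\alpha=\pm1$. It also permutes the fixed lines of the elements of $\exp\n_0$, so $\beta$ and $c$ are real. We pass to the subgroup where $\alpha=1$ and $\beta>0$. The trace of $Ad(\gamma)|_\n$ is the integer $1+\beta+\beta^{-1}$. Therefore the values of $\beta$ form a discrete group. If this group is trivial, $\Gamma=N$ is of type (H).

Otherwise $\Gamma=N\rtimes\langle g\rangle$, with $\beta=\beta(g)>1$. Conjugating by a real translation in $y$ and by a map $(x+\kappa y,y)$, we obtain $g=(x+\tau,\beta y)$. These conjugations preserve $\n_0$ and $c(\n)$. Now $Ad(g)$ is diagonal in the entries $(a,b,c)$, with the distinct real eigenvalues $\beta^{-1},1,\beta$. So $\n$ contains the vector $(0,0,1)$, and $\exp\n=H_0$. Thus $\Gamma$ is of type (I$_+$).

\medskip
(3) \emph{$\n_0$ lies in a complex line of $\C^2$.} Suppose that $a\ne0$ on $\n_0$. Then $\n_0\cap\{a=0\}=0$, and \eqref{br} gives $\n=\n_0$. The non-trivial elements of $N$ then have the same line of fixed points. This line passes through $e_1$ and is $\Gamma$-invariant, so we may take it as $\ell_\infty$. Thus we may always assume that $a=0$ on $\n_0$. Equivalently, $a=\varphi\circ c$ on $\n$, and hence on $N$, for some real linear map $\varphi$.

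If $N$ has finite index, we may assume that $\Gamma=N$. Every limit is then strictly upper triangular, with $|a|\le\|\varphi\|\,|c|$, so its kernel lies in $\ell_\infty$. By Lemma \ref{std}(2), $\Gamma$ is standard.

From now on $N$ has infinite index. We shall use Kronecker's theorem: if all the eigenvalues of an integer matrix of a given size have modulus one, they belong to a fixed finite set of roots of unity.

We claim that $\varphi=0$. Otherwise $a(\n)$ is a non-zero equivariant quotient of $c(\n)$, so $\alpha/\beta\in\{\beta,\bar\beta\}$ for every $\gamma\in\Gamma$. The eigenvalues of $Ad(\gamma)|_\n$ then have modulus $|\beta|$ or $|\alpha|=|\beta|^2$, and $\beta$ is one of them. Their product has modulus one, so $|\beta|=1$. By Kronecker's theorem, $\beta$ takes finitely many values, and so does $\alpha$. This contradicts the infinite index.

Therefore $N$ consists of translations, and we regard $\n$ as a real subspace of $\C^2$. Taking linear parts embeds the abelian group $\Gamma/N$ in $GL(2,\C)$. We have two subcases.

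\smallskip
(i) \emph{$\n$ lies in a complex line.} We show that $\Gamma$ is virtually abelian. If $N$ is trivial, $\Gamma$ is abelian. Otherwise the direction of $\n$ is invariant, and we take it as the $x$-axis. Multiplication by $\alpha$ preserves the discrete group $N\subset\C$, so $\alpha$ takes finitely many values, and we may assume that $\alpha\equiv1$. Some element has $\beta\neq1$. The linear parts commute with its linear part, so we can make them all diagonal. The elements of $\Gamma$ are now $(x+b,\beta y+c)$. Their commutators are translations in $y$ belonging to $N$, so they are trivial.

Thus we may assume that $\Gamma$ is an abelian group of triangular matrices, not all unipotent. We decompose $\C^3$ into joint generalized eigenspaces. There are three of them, or two of dimensions $1$ and $2$. Accordingly, $\Gamma$ is conjugate to a diagonal group or to a group of maps $(\mu x,y+w)$, and Lemma \ref{abel} applies.

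\smallskip
(ii) \emph{$\n$ spans $\C^2$ over $\C$.} The group of linear parts is discrete, since it preserves $N$. The eigenvalues of $\gamma$ on $\n\otimes\C$ include $\alpha$ and $\beta$, and they belong to $\{\alpha,\beta,\bar\alpha,\bar\beta\}$. Their product has modulus one. By Kronecker's theorem and the infinite index, some element has $(|\alpha|,|\beta|)\ne(1,1)$. For this element, one of the two moduli is greater than $1$ and the other is smaller.

Take its eigendirections as axes. All the linear parts become diagonal, and $\n$ splits into its expanding and contracting subspaces, $\n=\n_x\times\n_y$. After rescaling the coordinates, each factor is $\R$ or $\C$. For all $\gamma\in\Gamma$ we have
\[
|\alpha|^{\dim\n_x}\,|\beta|^{\dim\n_y}=1 .
\]
So $\log|\alpha|$ has finite kernel and discrete image on $\Gamma/N$. Passing to finite index, we get $\Gamma=N\rtimes\langle g\rangle$. Taking the fixed point of $g$ in $\C^2$ as origin, we have $g=(\alpha x,\beta y)$.

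We may replace $g$ by $g^{\pm2}$ and interchange the coordinates. If $\n=\R\times\R$, we obtain type (T). If exactly one factor is $\C$, we obtain type (I$_0$). If $\n=\C\times\C$, the points of the sets $\frac1dN$ are dense in $\P^2$ and have infinite stabilizers, as in Proposition \ref{pFI}. So $L(\Gamma)=\P^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
a) Apply Propositions \ref{nonsolv} and \ref{solv}. If $\Gamma$ is standard, every region lies in $Eq(\Gamma)=\Omega(\Gamma)$. In all the remaining cases $\Lambda(\Gamma)=L(\Gamma)$, by Propositions \ref{pFI}, \ref{pcircle}, \ref{pK} and Lemma \ref{basic}(4). Then every region lies in $\Omega(\Gamma)$, by Lemma \ref{basic}(1).

b) A subgroup of finite index of a group of type (C) or (T) is conjugate to a group of the same type. So $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index to which Proposition \ref{pCT} applies. Then $\Omega(\Gamma)=\Omega(\Gamma_0)=U_1\cap U_2$, and $\Gamma$ permutes $U_1$ and $U_2$. Each region of $\Gamma$ is a region of $\Gamma_0$, so it lies in $U_1$ or in $U_2$. If $\Gamma$ preserves both sets, they are regions of $\Gamma$, because the index is finite. If $\Gamma$ interchanges them, an invariant set contained in one of them is contained in both.
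\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $L(\Gamma)=\P^2$, both $\Omega(\Gamma)$ and $Eq(\Gamma)$ are empty. They also agree if $\Gamma$ is standard. By Propositions \ref{nonsolv} and \ref{solv}, every other group is conjugate to one of type (K), or is virtually of one of the other seven types. By Lemma \ref{basic}(4), these cases are decided by Propositions \ref{pCT}, \ref{pFI}, \ref{pcircle}(1)--(2) and \ref{pK}. They give exactly the list in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The case $L(\Gamma)=\P^2$ is excluded by hypothesis, and $\Lambda(\Gamma)=C(\Gamma)$ for standard groups. The other cases of Propositions \ref{nonsolv} and \ref{solv} are decided by Lemma \ref{basic}(4) together with Propositions \ref{pCT}, \ref{pFI}, \ref{pcircle}(3) and \ref{pK}(1).
\end{proof}

\end{document}
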